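\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{eg}[thm]{Example}

\newcommand{\Z}{{\mathbb Z}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\DD}{{\mathbb D}}
\newcommand{\GG}{{\mathbb G}}
\newcommand{\cV}{{\mathcal V}}
\newcommand{\cZ}{{\mathcal Z}}
\newcommand{\ee}{{\mathbf e}}
\newcommand{\vs}{{\vec s}}
\newcommand{\tq}{{\tilde q}}
\newcommand{\zq}{{\zeta_q}}
\newcommand{\ga}{{\alpha}}
\DeclareMathOperator{\wt}{wt}
\DeclareMathOperator{\diag}{diag}

\begin{document}

\title{An Exact Transformation Formula for\\ $q$-Multiple Zeta Functions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\noindent{\bf Abstract.}
We show that the $q$-multiple zeta function, in every depth, for complex
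arguments and complex $q$, is the Borel sum of an explicit series of multiple
Eisenstein series in the modular transform of $q$. This refines Zhao's
theorem on the limit $q\uparrow1$ to an identity, with estimates that hold
across the poles.

\section{Introduction and definitions}
Given $0<q<1$, put $[k]=(1-q^k)/(1-q)$. For $\vs=(s_1,\dots,s_d)$ with
$\Re s_j>1$, Zhao \cite{Z} introduced
\begin{equation}\label{qzeta}
\zq(\vs)=\sum_{0<k_1<\dots<k_d}\ \prod_{j=1}^d\frac{q^{k_j(s_j-1)}}{[k_j]^{s_j}}
\end{equation}
as a deformation of the Euler--Zagier function
$\zeta(\vs)=\sum_{0<k_1<\dots<k_d}\prod_j k_j^{-s_j}$. Extending the case
$d=1$, due to Kaneko, Kurokawa and Wakayama \cite{KKW}, he obtained the
following.

\begin{thm}\label{thm:zhao}{\em (\cite[Main Theorem]{Z})}
The function $\zq$ continues meromorphically to $\C^d$ with simple poles, and
$\lim_{q\uparrow1}\zq(\vs)=\zeta(\vs)$ pointwise away from the poles.
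\end{thm}

Limit theorems of this kind were later proved for Hurwitz, Dirichlet and
Barnes functions \cite{KWY,Y}, and the poles and residues of a second
$q$-model are studied in \cite{TS}. These papers keep $q$ real, and their
limit theorems give the leading term only. For single Lambert series one knows
exact transformation formulas, which include all exponentially small terms
\cite{BC,DK}. Our aim is such a formula for $\zq$ in every depth.

Write $\ee(z)=e^{2\pi iz}$ and $\wt(\vs)=s_1+\dots+s_d$, and let $\DD$ be the
open unit disc. From now on
$$q=e^{-h},\qquad \tq=e^{-4\pi^2/h}.$$
Thus $q=\ee(-1/\tau)$ and $\tq=\ee(\tau)$ when $\tau=2\pi i/h$. For $\Re h>0$
we read \eqref{qzeta} with $q^z=e^{-hz}$ and with principal powers of $1-q^k$.
It then converges if $\Re(h(s_j-1))>0$ for all $j$.

Next let $Q=\ee(\tau)$, $\Im\tau>0$, be an independent variable. Order the
lattice points $\omega=m\tau+l$ lexicographically by $(m,l)$, and take
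$0\le\arg\omega<\pi$ for $\omega\succ0$. We define
\begin{equation}\label{eis}
\GG(\vs;Q)=\sum_{0\prec\omega_1\prec\dots\prec\omega_d}\ \prod_{j=1}^d
\frac{\ee(m_js_j)}{\omega_j^{s_j}},\qquad \omega_j=m_j\tau+l_j.
\end{equation}
The series converges absolutely if $\Re s_j>2$ and $\Im s_j\ge0$ for all $j$.
At integers $s_j\ge3$ it is the multiple Eisenstein series of Gangl, Kaneko and
Zagier \cite{GKZ} and Bachmann \cite{Ba}. Define polynomials $c_n(s)$ by
$$\beta_s(X)=e^X\Bigl(\frac{X}{e^X-1}\Bigr)^s=\sum_{n\ge0}c_n(s)X^n,$$
and put
$$\GG_n(\vs;Q)=\sum_{\substack{n_1+\dots+n_d=n\\ n_j\ge0}}
c_{n_1}(s_1)\cdots c_{n_d}(s_d)\,\GG(s_1-n_1,\dots,s_d-n_d;Q).$$
Poles will be cleared by the holomorphic function
$$\Delta(\vs,Q)=\prod_{j=1}^d
\frac{\prod_{n\ge1}\bigl(1-\ee(S_j)Q^n\bigr)}{\Gamma(S_j-d+j-1)},
\qquad S_j=s_j+\dots+s_d.$$
Finally let $\cV$ be the cut plane $-3\pi/2<\arg h<\pi/2$.

\medskip
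\noindent{\bf Main Theorem.} {\em Let $d\ge1$.

{\em (i)} The series $\GG$ continues meromorphically to $\C^d\times\DD$. Every
$\Delta\GG_n$ is holomorphic there, and $\GG(\vs;0)=\zeta(\vs)$.

{\em (ii)} There is a unique meromorphic function $\cZ(\vs;h,Q)$ on
$\C^d\times\cV\times\DD$ with the following property. For every compact
$K\subset\C^d\times\DD$ and every $\varepsilon>0$ there are $A,h_0>0$ such that
$\Delta\cZ$ is holomorphic and
\begin{equation}\label{gev}
\Bigl|\Delta(\vs,Q)\Bigl(\cZ(\vs;h,Q)-\sum_{n<N}\GG_n(\vs;Q)h^n\Bigr)\Bigr|
\le A^{N+1}N!\,|h|^N\qquad(N\ge0)
\end{equation}
for $(\vs,Q)\in K$, $0<|h|<h_0$ and $|\arg h+\pi/2|\le\pi-\varepsilon$. That
is, $\cZ$ is the Borel sum of $\sum_n\GG_nh^n$ in the directions of the lower
half-plane.

{\em (iii)} As meromorphic functions on $\C^d\times\{\Re h>0\}$,
$$\zq(\vs)=\Bigl(\frac{1-q}{h}\Bigr)^{\wt(\vs)}
\cZ\bigl(\vs;h,e^{-4\pi^2/h}\bigr).$$}

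The limit of $\zq$ is therefore governed by $\tq$. In the next statement $h$ is
the principal value of $-\log q$. By complex conjugation there is no loss in
assuming $\Im q\ge0$.

\begin{cor}\label{cor:lim}
Let $q\to1$ along a sequence in $\DD$ with $\Im q\ge0$.

{\em (a)} If $\tq\to Q\in\DD$, then
$\Delta(\vs,\tq)\zq(\vs)\to\Delta(\vs,Q)\GG(\vs;Q)$ locally uniformly on $\C^d$.

{\em (b)} If $\tq\to0$, for instance if $q\uparrow1$, then on each compact
subset of $\C^d$, for some $A$ and uniformly in $N$,
$$\Delta(\vs,0)\Bigl\{\Bigl(\frac h{1-q}\Bigr)^{\wt(\vs)}\zq(\vs)
-\sum_{n<N}\GG_n(\vs;0)h^n\Bigr\}=O\bigl(A^NN!\,|h|^N+|\tq|\bigr).$$

{\em (c)} We have $\zq\to\zeta$ locally uniformly on $\{\Delta(\vs,0)\ne0\}$
if and only if $\tq\to0$.
\end{cor}

Thm.~\ref{thm:zhao} is contained in the case $N=1$ of (b). By (a), for
$\Im\tau>0$ the functions $\zq$ with $q=\ee(1/(\nu-\tau))$ tend to the multiple
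Eisenstein series $\GG(\vs;\ee(\tau))$ as the integer $\nu$ tends to $+\infty$.
This may be compared with the limits of finite multiple harmonic sums at
$q=\ee(1/\nu)$ in \cite{BTT}. We do not optimize $A$, and our estimates are not
uniform as $|Q|\to1$ or $|\vs|\to\infty$.

In sections \ref{sec:cont} and \ref{sec:strip} we encode $\zq$ in a triangular
difference equation of step $h$ and solve this equation in strips. Section
\ref{sec:gev} gives the expansions of the solutions, section \ref{sec:proof}
proves the Main Theorem, and section \ref{sec:val} treats limits and special
values. Periodic connection matrices go back to Birkhoff \cite{Bi}. The idea of
deriving Gevrey expansions from the exponential closeness of solutions of an
equation with small step is that of Fruchard and Sch\"afke \cite{FS}. The
leading term of our connection matrix consists of Bouillot's multitangent
functions, factored into two one-sided sums as in \cite{Bo}.

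\section{Analytic continuation of $\zq$ and a difference equation}
\label{sec:cont}
For $\Re X>0$ put $\phi_s(X)=e^{(1-s)X}(1-e^{-X})^{-s}$. Near $0$ this equals
$X^{-s}\beta_s(X)$. Matrices will have rows and columns indexed by $0,\dots,d$.
Let $G(X)$ have ones on the diagonal, $G_{j-1,j}=\phi_{s_j}$, and zeros
elsewhere. We study upper unitriangular solutions of
\begin{equation}\label{E}
Y(X-h)=G(X)Y(X).
\end{equation}
If $Y_1,Y_2$ are solutions, then $Y_1^{-1}Y_2$ has period $h$. The inverse of a
unitriangular matrix is polynomial in its entries, and a product of $k$ such
matrices with entries bounded by $M\ge1$ has entries $O((kM)^d)$. Set
$$\lambda_a=s_1+\dots+s_a,\qquad D=\diag(\ee(\lambda_a)),\qquad
\Lambda=\diag(h^{\lambda_a}).$$

Let $G^\pm$ be the continuation of $G$ to the left half-plane through the open
segment from $0$ to $\pm2\pi i$. Since
$\phi_s(X+2\pi i)=\ee(-s)\phi_s(X)$ for $\Re X>0$, we have
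\begin{equation}\label{quasi}
G^+(X+2\pi i)=DG^-(X)D^{-1}.
\end{equation}
For $\Re X<0$ the two continuations of $\phi_s$ are
$e^{\mp\pi is}e^X(1-e^X)^{-s}$. Hence $G^\pm$ has period $2\pi i$ there and is
$1+O(e^{\Re X})$ as $\Re X\to-\infty$. This is where the exponent $s_j-1$ in
\eqref{qzeta} matters.

Let $U$ be the set of $\vs$ such that no sum $s_a+\dots+s_b$ with $a\le b$ is
an integer. It is open, connected and invariant under $\Z^d$. Let $h\to0$ in a
closed sector. We call a function of $(X,\vs,h)$ {\em moderate} on an open set
$V\subset\C$ if, on each compact subset of $V\times U$, it is holomorphic for
small $h$ and is $O(|h|^{-C})$ for some $C$. We write $f\approx g$ if
$f-g=O(e^{-c/|h|})$ in the same sense, for some $c>0$.

Define a unitriangular matrix $R$ by
\begin{equation}\label{R}
R_{ab}(X)=\sum_{r_{a+1},\dots,r_b\ge0}e^{-w_{a+1}X}\prod_{j=a+1}^b
\binom{s_j+r_j-1}{r_j}\frac1{e^{hw_j}-1},\qquad
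w_j=\sum_{l=j}^b(s_l+r_l-1),
\end{equation}
for $a<b$. We call $(\vs,h)$ {\em generic} if none of the denominators vanishes.

\begin{lem}\label{lem:RL}
Let $\Re h\ne0$.

{\em (a)} For generic $(\vs,h)$ the series $R$ converges for $\Re X>0$, solves
\eqref{E}, and satisfies $R(X+2\pi i)=DR(X)D^{-1}$. If $\Re h>0$, it converges
for $\Re X>-\Re h$, and
\begin{equation}\label{Zdef}
Z(\vs;h):=\Bigl(\frac h{1-q}\Bigr)^{\wt(\vs)}\zq(\vs)
=\bigl(\Lambda^{-1}R(0)\Lambda\bigr)_{0d}.
\end{equation}

{\em (b)} On $\Re X<0$, equation \eqref{E} with $G=G^+$ has a solution $L$ of
period $2\pi i$.

In a closed sector on which $\Re h\neq0$, both $R$ and $L$ are moderate on
their half-planes.
\end{lem}
\begin{proof}
The binomial coefficients grow polynomially in $r_j$ and the denominators are
bounded away from $0$. If $\Re h>0$, the factor $1/(e^{hw_{a+1}}-1)$ decays like
$e^{-hw_{a+1}}$. This gives convergence. Equation \eqref{E} follows from
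$\phi_s(X)=\sum_r\binom{s+r-1}{r}e^{-(s+r-1)X}$, and the quasi-periodicity holds
term by term. Expanding \eqref{qzeta} by the same binomial series and summing
the geometric series in $k_d,\dots,k_1$ gives \eqref{Zdef}. This is the
computation of \cite[Thm.~2.4]{Z}, and it continues $\zq$ meromorphically.

For $\vs$ in a compact subset of $U$ we have $w_j=\mu+r$, where $r\in\Z_{\ge0}$
and $\mu$ lies in a compact set disjoint from $\Z$. If $|hw_j|\le1$, then
$|e^{hw_j}-1|\gg|h|$. Otherwise $r\gg1/|h|$, so $|\Re(hw_j)|\gg1$ in our
sector. Thus $(\vs,h)$ is generic for small $h$, and $R$ is moderate.

For (b) take $L(X)=G^+(X+h)G^+(X+2h)\cdots$ if $\Re h<0$, and
$L(X)^{-1}=\cdots G^+(X-h)G^+(X)$ if $\Re h>0$. The norms of the differences
between the factors and $1$ have sum $O(1/|\Re h|)$, so $L$ is moderate.
\end{proof}

\begin{lem}\label{lem:per}
Let $P$ be holomorphic on a convex open set $V$, with $P(X-h)=P(X)$ whenever
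both points lie in $V$. Then the mean
$\langle P\rangle=\int_0^1P(X-th)\,dt$ does not depend on $X$. If $P$ is
moderate on $V$, then $P\approx\langle P\rangle$.
\end{lem}
\begin{proof}
The mean is defined on a convex set, and its derivative is
$(P(X)-P(X-h))/h=0$. Suppose the closed disc of radius $2\rho$ about $X_0$ lies
in $V$, and let $|h|<\rho$. Write $P(X)=\sum_nP_n\ee(n(X-X_0)/h)$, so that
$P_0=\langle P\rangle$. Computing $P_n$ on the period segments through
$X_0\pm i\rho h/|h|$ gives $P_n=O(|h|^{-C}e^{-2\pi|n|\rho/|h|})$.
\end{proof}

\section{Solutions in strips}\label{sec:strip}
For $|\ga|<\pi/2$ put $p(X)=p_\ga(X)=\Im(e^{-i\ga}X)$ and
$$\Sigma^\pm_\ga=\{X:\ 0<\pm p_\ga(X)<2\pi\cos\ga\}.$$
This strip meets the imaginary axis in the segment from $0$ to $\pm2\pi i$, so
$G^\pm$ is holomorphic on it. Let $\Sigma$ be one of these strips, assume
$p(h)\ne0$, and put $\widehat\Sigma=\bigcup_{0\le t\le1}(\Sigma-th)$. By the
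{\em right end} and the {\em left end} we mean $\Re X\to+\infty$ and
$\Re X\to-\infty$ within closed substrips.

\begin{lem}\label{lem:sum}
Let $u$ be holomorphic on $\Sigma$ and $O(e^{-|\Re X|})$ on closed substrips.
There is a holomorphic $f$ on $\widehat\Sigma$, bounded on closed substrips and
tending to $0$ at the right end, such that $f(X-h)-f(X)=u(X)$ on $\Sigma$. It
depends holomorphically on $h$ and on the parameters of $u$. As $h\to0$ in a
closed sector on which $p(h)\neq0$, the supremum of $|f|$ on a closed substrip
of $\Sigma$ is $O(M/|h|)$, where $M=\sup|u|e^{|\Re X|}$ on a slightly larger one.
\end{lem}
\begin{proof}
Let $\epsilon$ be the sign of $\Im(e^{i\ga}/h)$. For $X\in\widehat\Sigma$ choose
a line $\ell\subset\Sigma$, oriented from left to right, that strictly
separates $X$ from $X+h$. Put
$$f(X)=\frac1h\int_\ell\frac{u(X')\,dX'}{1-\ee(\epsilon(X'-X)/h)}.$$
The kernel is bounded on $\ell$ and has poles only at $X+h\Z$, so $f$ does not
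depend on $\ell$. For $X\in\Sigma$ the lines defining $f(X-h)$ and $f(X)$ pass
on opposite sides of $X$, and the residue at $X$ gives $f(X-h)-f(X)=u(X)$. For
fixed $X'$ the kernel tends to $0$ as $X$ tends to the right end, so
$f\to0$ there by dominated convergence. For the last assertion, choose $\ell$
at distance $\gg|h|$ from $X+h\Z$.
\end{proof}

Let $R_N$ be the part of \eqref{R} with $r_{a+1}+\dots+r_b<N$. This is a finite
exponential sum, defined also when $\Re h=0$. Let $\vs$ lie in a compact set,
and let $\Re X\ge1$, $|\Im X|\le C\Re X$. There is a $\kappa$, independent of
$N$, such that $R_N^{\pm1}=O(e^{\kappa\Re X})$, while
$R_N(X-h)-G(X)R_N(X)$ and $R_{N'}-R_N$ $(N'>N)$ are
$O(e^{(\kappa-N)\Re X})$. So for large $N$
\begin{equation}\label{RN}
R_N(X-h)^{-1}G(X)R_N(X)=1+O(e^{-\Re X}),\qquad
R_N^{-1}R_{N'}=1+O(e^{-\Re X}).
\end{equation}
For bounded $h$ the implied constants are polynomial in the reciprocals of
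finitely many denominators $e^{hw_j}-1$. If $\Re h\ne0$, the second estimate
also holds with $R$ in place of $R_{N'}$.

\begin{prop}\label{prop:Phi}
For generic $(\vs,h)$ with $p_\ga(h)\ne0$, equation \eqref{E} with $G=G^\pm$
has a unique holomorphic solution $\Phi^\pm_\ga$ on $\widehat\Sigma^\pm_\ga$
which is bounded at the left end and satisfies $R_N^{-1}\Phi^\pm_\ga\to1$ at
the right end for all large $N$. Moreover:

{\em (a)} $\Phi^\pm_\ga$ is meromorphic in $(\vs,h)$, with local denominators
independent of $X$. It is moderate on $\Sigma^\pm_\ga$ in closed sectors on
which $p_\ga(h)\ne0$.

{\em (b)} $\Phi^+_\ga(X+2\pi i)=D\Phi^-_\ga(X)D^{-1}$.

{\em (c)} If $p_\ga(h)p_{\ga'}(h)>0$, then $\Phi^\pm_\ga=\Phi^\pm_{\ga'}$ on
$\Sigma^\pm_\ga\cap\Sigma^\pm_{\ga'}$.
\end{prop}
\begin{proof}
For two such solutions, $\Phi_1^{-1}\Phi_2$ is a holomorphic function of
$\ee(X/h)\in\C^\times$. It is bounded at one puncture and tends to $1$ at the
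other, so it equals $1$. This proves uniqueness. Together with \eqref{quasi}
and $R_N(X+2\pi i)=DR_N(X)D^{-1}$ it also gives (b).

For existence, fix a large $N$ and put
$$\chi(X)=\frac1{\sqrt\pi}\int_{-\infty}^{e^{-i\ga}X}e^{-z^2}dz,\qquad
E=1+\chi\,(R_N-1).$$
The matrix $E$ is entire in $X$. In any strip parallel to $\Sigma$, both
$E-R_N$ at the right end and $E-1$ at the left end are $O(e^{-c|X|^2})$. By
\eqref{RN} and the decay of $G^\pm-1$ on the left, the strictly upper triangular
matrix
$$B(X)=E(X-h)^{-1}G^\pm(X)E(X)-1$$
is $O(e^{-|\Re X|})$ on closed substrips of $\Sigma$. With $\Phi=EW$, equation
\eqref{E} becomes
$$W_{ab}(X-h)-W_{ab}(X)=\sum_{a<j\le b}B_{aj}(X)W_{jb}(X).$$
Solve this by induction on $b-a$ with Lemma~\ref{lem:sum}. Then $W$ is bounded
on closed substrips and tends to $1$ at the right end, so $\Phi$ has the
required properties. The construction is polynomial in the finitely many
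numbers $1/(e^{hw_j}-1)$ occurring in $R_N$, and otherwise holomorphic. These
numbers are $O(1/|h|)$ on compact subsets of $U$. This proves (a).

In (c) we may take $|h|$ small, by (a). None of the lines
$\ell_\gamma=\pm\pi i+e^{i\gamma}\R$, with $\gamma$ between $\ga$ and $\ga'$, is
parallel to $h$. A small neighbourhood of their union lies in the domain of
$G^\pm$ and meets each line parallel to $h$ in an interval. So \eqref{E}
continues $\Phi^\pm_\ga$ from a neighbourhood of $\ell_\ga$ to a neighbourhood
of $\ell_{\ga'}$. A distant point $X$ is reached in $O(|X|)$ steps, all at
points whose real part is comparable to $\Re X$. By \eqref{RN} on the right and
$G^\pm=1+O(e^{\Re X})$ on the left, the continuation satisfies both end
conditions along $\ell_{\ga'}$. The uniqueness argument identifies it with
$\Phi^\pm_{\ga'}$.
\end{proof}

The next proposition imposes no relation between the signs of $p_\ga(h)$ and
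$p_{\ga'}(h)$. Part (b) is the reason why only integral powers of $h$ occur in
the Main Theorem.

\begin{prop}\label{prop:match}
Let $h\to0$ in a closed sector on which $\Re h$, $p_\ga(h)$ and $p_{\ga'}(h)$ do
not vanish. Then

{\em (a)} $\Phi^\pm_\ga\approx R$ on $\Sigma^\pm_\ga\cap\{\Re X>0\}$;

{\em (b)} $\Phi^+_\ga\approx D\Phi^-_{\ga'}D^{-1}$ on
$\Sigma^+_\ga\cap\Sigma^-_{\ga'}\cap\{\Re X<0\}$.
\end{prop}
\begin{proof}
The matrix $R^{-1}\Phi^\pm_\ga$ is periodic and moderate. It tends to $1$ at
the right end, so its mean is $1$, and Lemma~\ref{lem:per} gives (a).

The matrix $(\Phi^+_{\ga'})^{-1}\Phi^+_\ga$ is periodic and moderate on the
convex set $\Sigma^+_\ga\cap\Sigma^+_{\ga'}$, which contains a disc about
$\pi i$. By (a) it is $\approx1$ on the right half of this set, hence on all of
it by Lemma~\ref{lem:per}. The same lemma gives
$\Phi^+_\ga\approx LC_\ga$ on the left half of $\Sigma^+_\ga$, where
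$C_\ga=\langle L^{-1}\Phi^+_\ga\rangle$ is moderate, and likewise for $\ga'$.
Comparison near $\pi i$ gives $C_\ga\approx C_{\ga'}$. Since $L$ has period
$2\pi i$, Prop.~\ref{prop:Phi}(b) yields
$$D\Phi^-_{\ga'}(X)D^{-1}=\Phi^+_{\ga'}(X+2\pi i)\approx L(X)C_{\ga'}
\approx L(X)C_\ga\approx\Phi^+_\ga(X).\qedhere$$
\end{proof}

\section{Gevrey expansions}\label{sec:gev}
A holomorphic function $f$ on a sector, with values in a Banach space, has the
{\em Gevrey expansion} $f\sim\sum f_nh^n$ if on each closed subsector
$\|f-\sum_{n<N}f_nh^n\|\le A^{N+1}N!\,|h|^N$ for some $A$, all $N$ and all small
$h$. Such expansions are preserved by bounded multilinear maps, and by division
by $h$ when $f_0=0$. We need two classical results; see \cite{Bal} and
\cite[Ch.~XI]{HS}.

\begin{thm}\label{thm:RS}
{\em (a) (Ramis--Sibuya)} Let finitely many open sectors cover a punctured
neighbourhood of $0$. Suppose each carries a bounded holomorphic function with
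values in a fixed Banach space, and that the differences of these functions on
the overlaps are $O(e^{-c/|h|})$. Then the functions have a common Gevrey
expansion.

{\em (b) (Watson)} On a sector of opening greater than $\pi$, a function with a
Gevrey expansion is determined by that expansion, and is its Borel sum.
\end{thm}

We now put $X=hx$. Let $\theta\in\{0,\pi\}$. For $h$ in the sector
$|\arg h+\theta\mp\pi/2|<\pi$, choose $\ga$ with
$0<\pm(\arg h+\theta-\ga)<\pi$, and set
$$F^\pm_\theta(x)=\Lambda^{-1}\Phi^\pm_\ga(hx)\Lambda
\qquad(hx\in\Sigma^\pm_\ga).$$
For $|hx|<2\pi$ this satisfies $F^\pm_\theta(x-1)=g(x)F^\pm_\theta(x)$. Here
$g(x)=\Lambda^{-1}G^\pm(hx)\Lambda$ has the superdiagonal entries
$x^{-s_j}\beta_{s_j}(hx)$, with $|\arg x-\theta|<\pi$. In particular $g$ is
single-valued in $h$ and does not depend on the sign $\pm$.

Fix $0<\rho<\cos\ga$ and let $k=\lfloor\rho/|h|\rfloor$. For bounded $x$ the
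point $h(x+ke^{i\theta})$ equals $\rho e^{i(\arg h+\theta)}+O(h)$, so it stays
in a compact subset of $\Sigma^\pm_\ga$. The formulas
\begin{equation}\label{transport}
\begin{aligned}
F^\pm_0(x)&=g(x+1)\cdots g(x+k)\,F^\pm_0(x+k),\\
F^\pm_\pi(x)^{-1}&=F^\pm_\pi(x-k)^{-1}\,g(x-k+1)\cdots g(x)
\end{aligned}
\end{equation}
extend these functions, for small $h$, to any compact subset of
$\C\setminus(-\infty,-1]$ and of $\C\setminus[0,\infty)$ respectively. The
extensions do not depend on $k$, nor on $\ga$ by Prop.~\ref{prop:Phi}(c). The
products of matrices $g$ in \eqref{transport} are moderate, hence so are the
extensions. The two functions
$$F=F^-_0,\qquad H=(F^+_\pi)^{-1}$$
are defined on the sector $\cV$.

We say that a matrix $M$ {\em deforms} $M^\circ$ if $M^\circ_{ab}$ is
holomorphic on $U$, involves only $s_{a+1},\dots,s_b$ among the $s_j$, and
$$M_{ab}\sim\sum_{n_{a+1},\dots,n_b\ge0}\
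\Bigl(\prod_{j=a+1}^bc_{n_j}(s_j)h^{n_j}\Bigr)
M^\circ_{ab}(s_{a+1}-n_{a+1},\dots,s_b-n_b)$$
is a Gevrey expansion in $\cV$, locally uniformly in $\vs\in U$ and in any other
variables. A product of such matrices deforms the product of their leading
terms.

\begin{prop}\label{prop:FH}
The matrices $F(x)$ and $H(x)$ deform matrices $F^\circ(x)$ and $H^\circ(x)$
which, when all $\Re s_j>1$, are given by
$$F^\circ_{ab}(x)=\sum_{0<k_{a+1}<\dots<k_b}\ \prod_j(x+k_j)^{-s_j},\qquad
H^\circ_{ab}(x)=\sum_{k_{a+1}<\dots<k_b\le0}\ \prod_j(x+k_j)^{-s_j}.$$
The branches are $|\arg(x+k_j)|<\pi$ and $0<\arg(x+k_j)<2\pi$ respectively.
\end{prop}
\begin{proof}
The sectors of $F^+_\theta$ and $F^-_\theta$ cover the punctured $h$-plane and
overlap in the two half-planes $\Re h\ne0$. We claim that
$F^+_\theta\approx F^-_\theta$ in closed subsectors of both. By
\eqref{transport} it suffices to compare them at $x+ke^{i\theta}$.

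In the overlap $|\arg h+\theta|<\pi/2$, the two functions use the same
$\Lambda$, and $h(x+ke^{i\theta})$ lies in the right half-plane. So
Prop.~\ref{prop:match}(a) applies. In the other overlap this point lies in the
left half-plane, and the value of $\arg h$ used for $F^+_\theta$ exceeds that
used for $F^-_\theta$ by $2\pi$. If $\Lambda$ belongs to $F^-_\theta$, then
$D\Lambda$ belongs to $F^+_\theta$, and Prop.~\ref{prop:match}(b) gives
$$F^+_\theta=\Lambda^{-1}D^{-1}\Phi^+_\ga D\Lambda
\approx\Lambda^{-1}\Phi^-_{\ga'}\Lambda=F^-_\theta.$$
This proves the claim.

Restrict $(x,\vs)$ to a relatively compact open set, shrink the two sectors
slightly, and multiply by a power of $h$ to make the functions bounded.
Thm.~\ref{thm:RS}(a), in the space of bounded holomorphic functions of
$(x,\vs)$, shows that $F$ and $H$ have Gevrey expansions in $\cV$, possibly
with finitely many negative powers of $h$. The coefficients are unique, so they
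are holomorphic on the whole connected domain of $(x,\vs)$.

To identify them fix $N\ge1$, and take $\Re s_j>N+1$, $x>0$ and $h>0$. By
Prop.~\ref{prop:match}(a) and \eqref{transport},
$$F(x)\approx\Lambda^{-1}R(hx)\Lambda=g(x+1)g(x+2)\cdots,$$
since $R(X)\to1$ as $X\to+\infty$. The $(a,b)$ entry of this product is
$$\sum_{0<k_{a+1}<\dots<k_b}\ \prod_j(x+k_j)^{-s_j}\beta_{s_j}\bigl(h(x+k_j)\bigr).$$
For $\Re s>1$ all derivatives of $\beta_s$ are bounded on $[0,\infty)$. So
Taylor's formula of order $N$ in $h$ for the product of the $\beta_{s_j}$ has
remainder $O(h^N(x+k_b)^N)$, and these remainders contribute $O(h^N)$ to the
sum. Hence there are no negative powers, and the coefficients of
$1,h,\dots,h^{N-1}$ are as asserted. The identity theorem extends this to all
$x$ and all $\vs\in U$. For $H$ take $x<0$ and $\arg h=-\pi$, and argue in the
same way with $H(x)\approx\Lambda^{-1}R(hx)^{-1}\Lambda=\cdots g(x-1)g(x)$.
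\end{proof}

\section{Proof of Main Theorem}\label{sec:proof}
Let $h\in\cV$ and choose $\ga$ with $\ga-\pi<\arg h<\ga$, so that $p(h)<0$. We
drop $\ga$ from the notation and write $\xi=\ee(X/h)$. The point $0$ lies in
$\widehat\Sigma^-$, so $F(0)=\Lambda^{-1}\Phi^-(0)\Lambda$ makes sense without
any restriction on $|h|$. Both $\Phi^+$ and $\Phi^-$ are defined on the period
strip $0<p(X)<-p(h)$, where we put
$$\Psi=\Lambda^{-1}\Phi^+(X)^{-1}\Phi^-(X)\Lambda.$$

\begin{lem}\label{lem:Psi}
The matrix $\Psi$ is a holomorphic function of $\xi\in\DD$ with $\Psi(0)=1$.
Both $\Psi(\xi)$ and $F(0)$ are independent of $\ga$ and meromorphic in
$(\vs,h)\in\C^d\times\cV$, with local denominators independent of $\xi$.
Moreover $\Psi$ deforms a matrix $\Psi^\circ$ such that
\begin{equation}\label{tan}
\Psi^\circ_{ab}(\ee(x))=\sum_{-\infty<k_{a+1}<\dots<k_b<\infty}\
\prod_j(x+k_j)^{-s_j}\qquad(\Im x>0,\ \Re s_j>1).
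\end{equation}
\end{lem}
\begin{proof}
The half-strip $\{re^{i\ga}-th:r>0,\ 0\le t<1\}$ maps bijectively onto
$0<|\xi|<1$. Near its edge $e^{i\ga}\R_{>0}$ we have $G^+=G^-=G$, and the matrix
$$\Lambda^{-1}\Phi^+(X-h)^{-1}G(X)\Phi^-(X)\Lambda$$
is holomorphic. By \eqref{E} it equals $\Psi(X)$ on one side of the edge and
$\Psi(X-h)$ on the other. So $\Psi$ is holomorphic on $0<|\xi|<1$. It tends to
$1$ as $\xi\to0$, by the normalization of $\Phi^\pm$ and \eqref{RN}. Meromorphy
follows from Prop.~\ref{prop:Phi}(a).

For small $h$ and bounded $x$ with $\Im x>0$ we have
$\Psi(\ee(x))=H(x)F(x)$. Indeed this holds by definition in the period strip,
and both sides have period $1$. So $\Psi$, like $F(0)$, is independent of $\ga$
for small $h$, and therefore for all $h$. Prop.~\ref{prop:FH} gives the
expansion on circles $|\xi|=\text{const}$, hence inside them by the maximum
principle. Finally $H^\circ F^\circ$ is \eqref{tan}.
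\end{proof}

Write $\Psi=1+\sum_{n\ge1}\psi(n)\xi^n$. For an independent variable $Q\in\DD$
consider the equation
\begin{equation}\label{Pi}
\Pi(\xi)=D^{-1}\Psi(Q\xi)\Pi(Q\xi)D,\qquad\Pi(0)=1.
\end{equation}
Comparison of coefficients shows that, when the denominators below are non-zero,
its only unitriangular power series solution is
\begin{equation}\label{Pisol}
\Pi_{ab}(\xi)=\sum_{a=a_0<\dots<a_r=b}\ \sum_{n_1,\dots,n_r\ge1}
\xi^{n_1+\dots+n_r}\prod_{l=1}^r\psi_{a_{l-1}a_l}(n_l)\frac{z_l}{1-z_l},
\end{equation}
where $z_l=\ee(\lambda_b-\lambda_{a_{l-1}})Q^{n_l+\dots+n_r}$. Because of the
factor $z_1$, this converges for $|Q\xi|<1$. We define
$$\cZ(\vs;h,Q)=\bigl(F(0)\Pi(1)\bigr)_{0d}.$$
By Lemma~\ref{lem:Psi} this is meromorphic on $\C^d\times\cV\times\DD$.

\medskip\noindent{\em The identity {\em(iii)}.}
By the identity theorem we may take $\vs\in U$, and $h$ small in a narrow sector
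about the positive axis. On the right half of $\Sigma^-$ the matrix
$P=\Lambda^{-1}(\Phi^-)^{-1}R\Lambda$ is periodic and tends to $1$. So it is a
holomorphic function of $\xi$ near $0$, with $P(0)=1$. Translation of $X$ by
$-2\pi i$ divides $\xi$ by $\tq$. Hence Prop.~\ref{prop:Phi}(b) and
Lemma~\ref{lem:RL}(a) give, for small $\xi$,
$$\Psi(\xi)P(\xi)=\Lambda^{-1}(\Phi^+)^{-1}R\Lambda=DP(\xi/\tq)D^{-1}.$$
This is \eqref{Pi} with $Q=\tq$, so $P=\Pi$ near $0$. The right half of
$\Sigma^-$ is connected and maps into $|\tq\xi|<1$, so $P=\Pi$ on all of it. It
contains $X=h$, where $\xi=1$. Thus $\Lambda^{-1}R(h)\Lambda=F(1)\Pi(1)$.
Multiplying on the left by $g(1)$ gives
$\Lambda^{-1}R(0)\Lambda=F(0)\Pi(1)$, and (iii) follows from \eqref{Zdef}.

\medskip\noindent{\em The expansion on $U\times\DD$.}
Only the last column of $\Pi$ enters $\cZ$. For $b=d$ the $r$ denominators in a
term of \eqref{Pisol} are distinct factors of $\Delta$. So
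$\Delta/\prod_l(1-z_l)$ is holomorphic, and it is bounded on compact sets
uniformly in the $n_l$. For $|Q|\le\rho_1<\rho_2<1$, Cauchy's inequalities then
show that $\Delta\Pi_{ad}(1)$ is a finite sum of bounded multilinear forms in the
entries of $\Psi$ on $|\xi|=\rho_2$. These forms do not involve $h$, and the
$z_l$ are invariant under integer translations of $\vs$. Let $\Pi^\circ$ be
\eqref{Pisol} formed with $\Psi^\circ$, and put
$$\GG^*=\bigl(F^\circ(0)\Pi^\circ(1)\bigr)_{0d}.$$
Prop.~\ref{prop:FH} and Lemma~\ref{lem:Psi} now give \eqref{gev} on compact
subsets of $U\times\DD$, with $\GG^*$ in place of $\GG$.

Suppose $\Re s_j>2$ and $\Im s_j\ge0$ for all $j$, and $Q=\ee(\tau)$.
Conjugation by $D^{-m}$ multiplies the $(a,b)$ entry by
$\ee(m(\lambda_b-\lambda_a))$, which has modulus at most $1$. So iteration of
\eqref{Pi} converges and gives
$$F^\circ(0)\Pi^\circ(1)=F^\circ(0)\cdot D^{-1}\Psi^\circ(Q)D\cdot
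D^{-2}\Psi^\circ(Q^2)D^2\cdots.$$
By \eqref{tan} with $x=m\tau$, the $(0,d)$ entry is the sum \eqref{eis}, with the
lattice points grouped according to $m$. Hence $\GG^*$ continues $\GG$. At $Q=0$
we have $\Pi^\circ=1$, so $\GG(\vs;0)=F^\circ_{0d}(0)=\zeta(\vs)$.

\medskip\noindent{\em The expansion outside $U$.}
Fix $Q=\ee(\tau)$ and put $h_\nu=2\pi i/(\tau-\nu)$ for positive integers $\nu$.
Then $\Re h_\nu>0$, $h_\nu\to0$, $\arg h_\nu\to-\pi/2$, and $\tq=Q$ at
$h=h_\nu$. We claim that $\Delta(\vs,Q)Z(\vs;h_\nu)$ is holomorphic on any given
bounded set once $\nu$ is large. Indeed, a term of $R_{0d}(0)$ has one
denominator for each $j$, with simple zeros at $w_j=n(\tau-\nu)$, $n\in\Z$,
where $w_j\in S_j-d+j-1+\Z_{\ge0}$. The case $n>0$ is impossible for large
$\nu$, because $\Re w_j$ is bounded below. For $n=0$ the zero is cancelled by the
$j$th gamma factor of $\Delta$, and for $n<0$ by $1-\ee(S_j)Q^{-n}$.

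Now let $\vs_0\in\C^d$ be arbitrary, and put $\vec1=(1,\dots,1)$. There are
$\delta>0$ and a closed ball $\mathcal B$ about $\vs_0$ such that
$\vs+z\vec1\in U$ for $\vs\in\mathcal B$ and $|z|=\delta$. Put
$$J(\vs;h,Q)=\int_0^1(\Delta\cZ)\bigl(\vs+\delta\ee(t)\vec1;h,Q\bigr)\,dt.$$
By the previous step, $J$ is holomorphic for small $h$ and has a Gevrey
expansion in $\cV$ with holomorphic coefficients, uniformly for
$\vs\in\mathcal B$ and $Q$ in compact subsets of $\DD$.

Fix $\vs\in\mathcal B\cap U$ and $Q\ne0$. By (iii), the claim and the mean value
property, $J-\Delta\cZ$ vanishes at $h=h_\nu$ for all large $\nu$. Its Gevrey
expansion is therefore zero. Since $\cV$ has opening $2\pi$,
Thm.~\ref{thm:RS}(b) gives $J=\Delta\cZ$. So $\Delta\cZ$ and all the
coefficients $\Delta\GG_n$ extend holomorphically to a neighbourhood of $\vs_0$,
and \eqref{gev} holds there. As $\GG=\GG_0$, this proves (i) and the existence
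in (ii). Uniqueness follows from Thm.~\ref{thm:RS}(b) and the identity theorem.
\qed

\section{Limits and special values of $\zq$}\label{sec:val}
\begin{proof}[Proof of Cor.~\ref{cor:lim}]
Here $-\pi/2<\arg h\le0$, so \eqref{gev} applies. Part (a) is its case $N=1$,
combined with (iii). Since $\Delta\cZ$ is bounded and holomorphic in $Q$,
replacing $Q=\tq$ by $Q=0$ changes it by $O(|\tq|)$. Also
$\Delta(\vs,\tq)=\Delta(\vs,0)(1+O(|\tq|))$. This gives (b), and with it the
sufficiency in (c).

For the necessity put $\tau=2\pi i/h$, so that $\Re\tau\le0$, and suppose
$\Im\tau\le M$ along a subsequence. Choose $n\ge1$ with $1\le n\Im\tau\le M+1$,
and let $r=\lfloor-n\Re\tau\rfloor$. By \eqref{R} and \eqref{Zdef}, the residue
of $Z(\vs;h)$ in $s_d$ along $s_d=1-r-n\tau$ is
$$h^{s_d-1}\binom{-n\tau}{r}Z(s_1,\dots,s_{d-1};h),$$
where $Z=1$ in depth $0$. The binomial coefficient is non-zero because
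$\tau\notin\R$. By induction on the depth, the residue is not identically zero.
So every $\zq$ in the subsequence has a pole in the fixed compact set
$$|s_j-2|\le\frac1{2d}\quad(j<d),\qquad 1\le\Re s_d\le2,\qquad
-M-1\le\Im s_d\le-1.$$
On this set $\Delta(\vs,0)\ne0$, so locally uniform convergence fails.
\end{proof}

For $d=2$, Zhao \cite[\S6]{Z} shows by explicit computation that certain
residues of $\zq$, and its iterated limits at non-positive integers, tend to
those of $\zeta$. The following corollary covers every point and every depth.

\begin{cor}
Fix $\vs_0\in\C^d$ and an ordering of the variables. If $q\to1$ and $\tq\to0$,
then each coefficient of the iterated Laurent expansion of $\zq$ at $\vs_0$
differs from the corresponding coefficient of $\zeta$ by $O(|h|+|\tq|)$.
\end{cor}
\begin{proof}
Near $\vs_0$ the function $\Delta(\vs,0)$ is a unit times a product of linear
forms, and $\Delta(\vs,0)\zq(\vs)$ is holomorphic. So the coefficients are
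Cauchy integrals over one fixed torus on which $\Delta(\vs,0)\ne0$. Apply
Cor.~\ref{cor:lim}(b) with $N=1$.
\end{proof}

\begin{eg}
For $d=1$, Lipschitz's summation formula gives
$$\GG(s;Q)=\zeta(s)+\frac{(-2\pi i)^s}{\Gamma(s)}\sum_{n\ge1}n^{s-1}
\frac{\ee(s)Q^n}{1-\ee(s)Q^n}.$$
At $s=2$ the series $\sum\GG_nh^n$ reduces to $\GG(2;Q)-h/2+h^2/24$. The Main
Theorem becomes the classical transformation law
$$h^2\sum_{n\ge1}\frac{nq^n}{1-q^n}=\frac{\pi^2}6
-4\pi^2\sum_{n\ge1}\frac{n\tq^n}{1-\tq^n}-\frac h2+\frac{h^2}{24}.$$
In general the series diverges. For even $n\ge2$ we have
$\GG_n(1;0)=-B_n^2/(n\cdot n!)$, with $B_n$ the Bernoulli numbers, and this has
size $n!/(n(4\pi^2)^n)$. So the factor $N!$ in \eqref{gev} cannot be removed.
\end{eg}

\end{document}
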